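\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}\newcommand{\PP}{\mathbb P}\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}\newcommand{\hR}{\widehat R}\newcommand{\hP}{\widehat P}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\HH}{HH}\DeclareMathOperator{\Perf}{Perf}
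\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\id}{id}\DeclareMathOperator{\tr}{tr}

\title{\Large\bf HOMOLOGICAL PROJECTIVE DUALS THAT ARE FAMILIES OF CURVES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Fano varieties of dimension $2m$ and index $m$ whose residual category is generated by orthogonal exceptional objects. Under a mild topological assumption, we prove that the homological projective dual (HPD) is a Brauer-twisted family of curves over the smooth hyperplane sections and along every Lefschetz pencil. This applies to $Gr(4,8)$, $Gr(3,9)$, $IGr(3,8)$, $LGr(4,8)$ and the Cayley Grassmannian. For example, the derived category of any smooth hyperplane section of $Gr(4,8)$ consists of a plane quartic and $60$ exceptional objects. That of a general codimension two section consists of a twisted surface and $50$ exceptional objects.

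The proof rests on a criterion for a category to be the derived category of a curve. The criterion involves only the Serre functor, and the curve is built from Hochschild cohomology.
\end{abstract}

\tableofcontents

\section{Introduction}

Our goal is to show that a class of homological projective duals, known until now only as abstract categories, are geometric. Let $X$ be a smooth connected projective variety with a very ample line bundle $\cO(1)$. We make three assumptions.
\begin{itemize}
\item[(H1)] $\dim X=2m$ and $\omega_X\cong\cO(-m)$, where $m\ge2$.
\item[(H2)] $D^b(X)=\langle\cR,\cA,\cA(1),\dots,\cA(m-1)\rangle$, where $\cR\neq0$ is generated by completely orthogonal exceptional objects.
\item[(H3)] $H^*(X,\ZZ)$ is torsion free and $H^{p,q}(X)=0$ for $p\ne q$.
\end{itemize}
Twisting by $\cO(1)$ and mutating through $\cA$ permutes the generators of $\cR$ up to shift. Let $o_1,\dots,o_r$ be the lengths of the orbits.

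\begin{theorem}\label{thm:main}
Assume (H1)--(H3).
\begin{enumerate}
\item The Kuznetsov component of every smooth hyperplane section of $X$ is equivalent to $D^b(C)$, for a smooth connected projective curve $C$. There are distinct points $p_1,\dots,p_r\in C$ with
$$\omega_C\cong\cO_C\Big(\sum_i\big(\tfrac m{o_i}-1\big)p_i\Big).$$
\item Over the open set of smooth hyperplane sections, the HPD of $X$ is $D^b(Z,\alpha)$, where $Z$ is a smooth projective family of these curves and $\alpha$ is a Brauer class.
\item Over a Lefschetz pencil $\ell$, the HPD of $X$ is $D^b(Z_\ell,\alpha)$, where $Z_\ell\to\ell$ is a smooth projective surface whose singular fibres are irreducible curves with one node.
\end{enumerate}
\end{theorem}

The categories are defined in Section \ref{sec:resid}. The three parts are proved as Theorems \ref{thm:fibre}, \ref{thm:family} and \ref{thm:pencil}.

\begin{corollary}\label{cor:examples}
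For $X$ in the table below, the derived category of every smooth hyperplane section decomposes into $D^b(C)$ and $e_1$ exceptional objects. In the first three cases, that of a general codimension two linear section decomposes into $D^b(Z_\ell,\alpha)$ and $e_2$ exceptional objects.
\begin{center}\upshape
\begin{tabular}{l|c|c|c|c|c|c}
$X$&$m$&$o_i$&genus of $C$&$K_C$&$e_1$&$e_2$\\\hline
$Gr(4,8)$&8&$2,4$&3&$3p_1+p_2$&60&50\\
$Gr(3,9)$&9&3&2&$2p_1$&74&64\\
$IGr(3,8)$&6&2&2&$2p_1$&26&20\\
$LGr(4,8)$&5&1&3&$4p_1$&12&\\
Cayley Grassmannian&4&$1,2$&3&$3p_1+p_2$&10&
\end{tabular}
\end{center}
\end{corollary}

The main tool makes no reference to $X$.

\begin{theorem}\label{thm:intro-curve}
Let $\cK$ be an admissible subcategory of the derived category of a smooth projective variety, with Serre functor $S$. Let $P_1,\dots,P_r\in\cK$, $r\geq 1$, be pairwise orthogonal $1$-spherical objects. Suppose there is a morphism of kernels $\id\to S[-1]$ whose cone takes values in $\langle P_1,\dots,P_r\rangle$. Then
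$$\cK\simeq D^b(C)\oplus\cK',$$
where $C$ is a smooth projective curve, possibly disconnected, the $P_i$ are shifted skyscraper sheaves on $C$, and $\cK'$ is zero or Calabi--Yau of dimension one.
\end{theorem}

See Theorem \ref{thm:curve}. The remainder of the introduction describes earlier work and the method.

\subsection{Kuznetsov components of hyperplane sections}

Homological projective duality was introduced by Kuznetsov \cite{Ku1}. The dual always exists as a category \cite{Pe}, and the problem is to describe it. For coprime $k$ and $n$, Doyle \cite{Do} described the HPD of $Gr(k,n)$ by matrix factorizations on a noncommutative crepant resolution of the affine cone. Its fibres are Calabi--Yau categories of dimension $k(n-k)+1-2n$, by \cite{Ku3}. He observed that a more geometric description may exist for particular $k$ and $n$, and discussed the cases where this number is at most zero or equal to two.

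For $k\le n/2$ the number equals one exactly for $Gr(3,9)$ and $Gr(4,8)$. Neither is coprime, so neither is covered by \cite{Do}, and the fibres are no longer Calabi--Yau. Bernardara, Fatighenti and Manivel \cite{BFM} predicted on numerical grounds that a hyperplane section of $Gr(3,9)$ contains a genus two curve and $74$ exceptional objects. Corollary \ref{cor:examples} confirms this.

Condition (H2) comes from Kuznetsov and Smirnov \cite{KS}. They conjecture that the residual category $\cR$ is generated by orthogonal exceptional objects whenever $X$ has Picard rank one and generically semisimple small quantum cohomology. Kuznetsov and Perry \cite{KP} showed that the Serre functor of the residual category of a divisor is a power of a spherical twist along $\cR$, up to shift. Lemma \ref{lem:rotation} is a weak form of their formula.

Curves were found in the derived categories of intersections of two quadrics by Bondal and Orlov \cite{BO}, and in those of several Fano threefolds by Kuznetsov \cite{Ku2}. In those proofs the curve and a family of vector bundles over it are known in advance. We start with neither.

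\subsection{Finding a curve inside a category}

Think of the $P_i$ as points at infinity. The quotient of $\cK$ by them is a smooth Calabi--Yau category of dimension one, and its centre $B$ should be the ring of functions on an affine curve. Completing $\cK$ at the $P_i$ expands elements of $B$ as Laurent series, and all polar parts occur up to a finite dimensional error. This forces the quotient to be finite over $B$, and identifies it with a curve away from finitely many points.

The remaining points are the real difficulty, because we have no stability condition with which to take limits of objects. We show that the category is standard at any point where its Hochschild cohomology supplies enough vector fields. On a curve the vector field is dual to the given morphism $\id\to S[-1]$. On a surface the vector fields come from traces of one-forms.

Completion along a subcategory is taken from Dwyer--Greenlees \cite{DG} and Efimov \cite{Ef}. The recovery of a curve from a ring of Laurent series is modelled on the Krichever correspondence, see \cite{Mu}.

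\subsection{What is left open}

We do not describe the HPD over hyperplane sections with singularities worse than one node. We say nothing about $Gr(k,n)$ when $k(n-k)>2n$. The spinor variety $OGr(8,16)$ satisfies (H1) and (H3), but we have not checked (H2) for it. Pointed curves like those in the table also arise in Vinberg theory \cite{Th}, and we do not compare the two constructions.

\subsection{Notation and conventions}

We work over $\CC$ and all functors are derived. Morphisms and triangles of functors are morphisms and triangles of kernels, or equivalently of dg bimodules. Left mutation is written $\LL$. For a dg algebra $A$ we put $A^e=A\otimes_\CC A^{op}$, and $\cD(A)$ is its unbounded derived category.

\section{Background}

\subsection{Smooth dg algebras}\label{sec:dg}

A dg algebra $A$ is \emph{smooth} if it is perfect over $A^e$. Put $A^!=\RHom_{A^e}(A,A^e)$. A class in $\HH_n(A)$ is a morphism $A^![n]\to A$. If it is an isomorphism we call $A$ \emph{$n$-Calabi--Yau}, and the class identifies $\HH^j(A)$ with $\HH_{n-j}(A)$. Both properties pass to quotients by sets of compact objects.

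The ring $B=\HH^0(A)$ is commutative. For $f\in B$ we write $A_f$ for the quotient by the cone of $f$. If $A$ is smooth then $\HH^*(A_f)=\HH^*(A)_f$. A class $\xi\in\HH^1(A)$ gives a derivation $\{\xi,-\}$ of the graded ring $\HH^*(A)$, compatibly with localization and Morita equivalence \cite{Ke}.

The Hochschild complex is an $E_2$-algebra acting on $\cD(A)$, see \cite[\S5.3]{Lu}. If $\HH^{<0}(A)=0$ then its connective cover is $B$, so $A$ is canonically a dg algebra over $B$. We then call $A$ \emph{Azumaya} if it is a perfect $B$-complex with full support and $A\otimes_BA^{op}\to\REnd_B(A)$ is a quasi-isomorphism. By To\"en \cite{To}, such an algebra is \'etale locally of the form $\REnd(e)$ for a perfect complex $e$, and hence \'etale locally Morita equivalent to $B$. If $B$ is smooth, the Hochschild cohomology and homology of $A$ are therefore polyvector fields and differential forms.

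We also use Seidenberg's theorem \cite{Se}: a derivation of a reduced finitely generated $\CC$-algebra preserves its normalization.

\subsection{Moduli of objects}\label{sec:moduli}

Let $\cY\to U$ be a flat projective morphism of smooth varieties and $\cK\subset D^b(\cY)$ a $U$-linear admissible subcategory. Consider objects $F$ in the fibres of $\cK$ with $\Ext^{<0}(F,F)=0$ and $\Hom(F,F)=\CC$. By Lieblich \cite{Li} they form a $\mathbb G_m$-gerbe over an algebraic space $M$, locally of finite type over $U$. If $F$ is perfect and $\Ext^2(F,F)=0$, then $M\to U$ is smooth at $F$ with relative tangent space $\Ext^1(F,F)$.

We use the criterion of Bondal and Orlov \cite{BO}, in the twisted form of \cite{Ca}. Let $\cY$ be projective, and let $\cE$ be a twisted family of objects of $\cK$ over a smooth projective variety $Z$ of dimension $n$. Suppose that the $\cE_z$ are pairwise orthogonal, that $\Hom(\cE_z,\cE_z)=\CC$, and that $\Ext^*(\cE_z,\cE_z)$ lies in degrees $0,\dots,n$. Then $D^b(Z,\alpha)\to\cK$ is fully faithful. If the Serre functor of $\cK$ sends each $\cE_z$ to $\cE_z[n]$, the two orthogonals of the image agree, so the image is a direct summand.

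\subsection{Residual categories and HPD}\label{sec:resid}

Assume (H1) and (H2). By \cite[Theorem 2.8]{KS}, $\tau=\LL_\cA(-\otimes\cO(1))$ is an autoequivalence of $\cR$, and $\tau^m\cong S_\cR^{-1}[2m]=[2m]$. So each $o_i$ divides $m$, and we can shift and label the generators of $\cR$ so that
$$\tau E_{i,j}\cong E_{i,j+1}[2],\qquad 1\le i\le r,\quad j\in\ZZ/o_i.$$
Let $\cA_t$ be generated by $\cA$ and the $E_{i,1}$ with $o_i>t$. By \cite[Proposition 2.10]{KS} we get a Lefschetz decomposition $D^b(X)=\langle\cA_0,\cA_1(1),\dots,\cA_{m-1}(m-1)\rangle$.

Let $U$ be a smooth subvariety of $|\cO(1)|$ for which the family of hyperplane sections $\cY_U\subset X\times U$ has smooth total space. Define $\cK_U\subset D^b(\cY_U)$ as the right orthogonal to the categories $\cA_t(t-1)\boxtimes D^b(U)$ for $1\le t\le m-1$. Up to a twist by $\cO(1)$, this is the base change of the HPD of $X$ to $U$. When $U$ is a point it is the \emph{Kuznetsov component}.

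If all $o_i\geq2$ then $\cA_0=\cA_1$. In that case the main theorem of HPD \cite{Ku1,Pe}, applied to a pencil $\ell$ with smooth base locus $X_\ell$, gives
\begin{equation}\label{eq:hpd}
D^b(X_\ell)\simeq\langle\cK_\ell,\cA_2(2),\dots,\cA_{m-1}(m-1)\rangle .
\end{equation}

\section{Marked categories}\label{sec:marked}

\subsection{Setup}

Let $U=\Spec R$ be a point, or a smooth connected affine curve with a trivialization of $\omega_U$. Put $n=\dim U+1$. Let $\cK\subset D^b(\cY)$ be as in Section \ref{sec:moduli}, and let $S$ be its Serre functor relative to $U$.

\begin{definition}
A \emph{marking} of $\cK$ consists of objects $P_1,\dots,P_r$, $r\ge1$, and a morphism $\eta:\id\to S[-1]$ such that:
\begin{enumerate}
\item the $P_i$ are pairwise orthogonal, $\Ext^*(P_i,P_i)\cong R\oplus R[-1]$ and $SP_i\cong P_i[1]$;
\item the cone of $\eta$ takes values in the thick subcategory $\cP$ generated by the $P_i$.
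\end{enumerate}
\end{definition}

Fix a marking. We are free to shift the $P_i$. Choose a generator $G$ of $\cK$ and put $D=\REnd(G)$. This algebra is smooth over $\CC$ and perfect over $R$. There is a triangle of endofunctors
$$\Gamma\to\id\to L$$
of $\cD(D)$, where $\Gamma$ takes values in the localizing subcategory generated by $\cP$, and $L$ takes values in $\cP^\perp$. Put
$$A=\REnd(LG),\qquad B=\HH^0(A).$$
Then $\cD(A)=\cP^\perp$. Since $D^!=S^{-1}[1-n]$, we may view $\eta$ as a class in $\HH_n(D)$. Its cone dies in the quotient, so it makes $A$ a smooth $n$-Calabi--Yau algebra.

Each $P_i$ is a section of $M\to U$, along which $M$ is smooth of relative dimension one. Its universal deformation is a family $\hP_i$ over $R[[t_i]]$. Put
$$\hR=\prod_iR[[t_i]],\qquad K=\prod_iR((t_i)),\qquad t=(t_1,\dots,t_r),$$
and let $\hP$ be the resulting family over $\hR$. The functor $\gamma_*=\hP\otimes_{\hR}-:\cD(\hR)\to\cD(D)$ has a left adjoint $\gamma^*$. On a compact object $F$ it is the perfect complex $\gamma^*F=\RHom(F,\hP)^\vee$.

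As a $\CC$-linear functor, $\gamma^*$ has kernel dual to $\hP$. So $\REnd(\gamma^*)$ is a perfect $\hR$-complex. Its fibre at a closed point computes the self-extensions on $\cY$ of the corresponding fibre of some $P_i$. These have dimensions $(1,1)$ for $n=1$ and $(1,2,1)$ for $n=2$. The unit and the Kodaira--Spencer map are therefore isomorphisms
\begin{equation}\label{eq:ks}
\hR\cong\Ext^0(\gamma^*,\gamma^*),\qquad\Theta\cong\Ext^1(\gamma^*,\gamma^*),
\end{equation}
where $\Theta$ is the module of continuous $\CC$-derivations of $\hR$.

\subsection{Finite generation}

\begin{lemma}\label{lem:square}
We have $\gamma^*L\cong\gamma^*\otimes_{\hR}K$, and the following squares are homotopy cartesian.
$$\begin{array}{ccc}D&\to&A\\\downarrow&&\downarrow\\\REnd(\gamma^*G)&\to&\REnd(\gamma^*G)\otimes K\end{array}
\qquad\quad
\begin{array}{ccc}\REnd(\id)&\to&\REnd(L)\\\downarrow&&\downarrow\\\REnd(\gamma^*)&\to&\REnd(\gamma^*)\otimes K\end{array}$$
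\end{lemma}

\begin{proof}
Let $R_i=R[[t_i]]/t_i$, so that $\gamma_*R_i=P_i$. The map $\Ext^*_{\hR}(R_i,R_j)\to\Ext^*(P_i,P_j)$ is an isomorphism because the deformation is universal. Hence the cone of the counit $\gamma^*P_i\to R_i$ is a perfect complex with no morphisms to shifts of any $R_j$. It vanishes by Nakayama's lemma. So $\gamma^*$ and $\gamma_*$ are inverse equivalences between the image of $\Gamma$ and the $t$-power torsion complexes.

By Serre duality, $\gamma^*F\otimes R_i\cong\RHom(P_i,F)[1]$ for compact $F$, and hence for all $F$. So $t$ acts invertibly on $\gamma^*LF$. As $\gamma^*\Gamma F$ is torsion, the first claim follows.

The map between the horizontal fibres of the first square is $\RHom(G,\Gamma G)\to\RHom(\gamma^*G,\gamma^*\Gamma G)$. It is an isomorphism by adjunction, since $\Gamma\cong\gamma_*\gamma^*\Gamma$. The same argument applies to the second square, using $\REnd(L)=\RHom(\id,L)$.
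\end{proof}

The second square and \eqref{eq:ks} give a ring homomorphism $B\to K$. It describes the action of $B$ on $\gamma^*L$, and by adjunction its action on $\hP\otimes K$.

\begin{proposition}\label{prop:finite}
There is an $x\in B$ such that $H^*(A)$ and $\HH^*(A)$ are finitely generated over $R[x]$. After applying $-\otimes_{R[x]}R((x^{-1}))$ to their sources, the right vertical maps of Lemma \ref{lem:square} become isomorphisms on cohomology. In particular
$$B\otimes_{R[x]}R((x^{-1}))\cong K,\qquad\HH^1(A)\otimes_BK\cong\Theta\otimes K.$$
\end{proposition}

\begin{proof}
Let $H\to V$ be either right vertical map on cohomology, and let $N\subset V$ be the image of the lower left corner. The upper left corner has finitely generated cohomology over $R$. By the long exact sequence, the kernel and cokernel of $H\to V/N$ are finitely generated over $R$.

In particular the cokernel of $B\to K/\hR$ is generated by poles of bounded order. So for large $d$ there is an $x\in B$ mapping to $t^{-d}$ plus higher powers of $t$. Then $\hR$ is finite over $R[[x^{-1}]]$, so $N$ is a finitely generated $R[[x^{-1}]]$-module with $N[x]=V$.

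Replacing $N$ by some $x^jN$, we may assume that $H\to V/N$ is onto. Let $H_j\subset H$ be the preimage of $x^jN$. It is finitely generated over $R$, and
$$H_j/H_{j-1}\cong x^jN/x^{j-1}N\qquad(j\ge1).$$
Multiplication by $x$ identifies consecutive quotients. So $H_1$ generates $H$ over $R[x]$, and $\bigoplus_{j\geq0}H_j$ defines a coherent sheaf on $\PP^1_R$ extending $H$. Its sections on the chart at infinity map to $N$. Both modules have no $x^{-1}$-torsion, and the map is an isomorphism modulo $x^{-1}$. Hence $N$ is the completion of this sheaf at infinity. Inverting $x^{-1}$ gives the result.
\end{proof}

\subsection{Vector fields}

For the rest of this section we assume the following, which will be checked in each application.
\begin{itemize}
\item[$(*)$] There is a nonzero $f\in R[x]$ such that $B_f$ is smooth of pure dimension $n$ and $A_f$ is Azumaya.
\end{itemize}
Let $\bar B$ be the image of $B$ in $B_f$, let $\tilde B$ be its normalization, and put $Z^\circ=\Spec\tilde B$. Let $Z\supset Z^\circ$ be the normalization of $\PP^1_U$ in $\tilde B$. By Proposition \ref{prop:finite}, the completion of $Z$ along $x=\infty$ has ring $\hR$. So $Z\setminus Z^\circ$ consists of $r$ disjoint sections $p_i$, along which $Z\to U$ is smooth.

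For $\xi\in\HH^1(A)$, the derivation $\{\xi,-\}$ preserves $f$-power torsion. It therefore acts on $\bar B$, and on $\tilde B$ by Seidenberg's theorem. Write $v_\xi$ for this vector field on $Z^\circ$. Call $z\in Z^\circ$ \emph{good} if there is a $g\in B$ with $g(z)\ne0$ such that $B_g=\tilde B_g$ is smooth and $A_g$ is Azumaya.

\begin{proposition}\label{prop:good}
Let $z\in Z^\circ$ be a smooth closed point at which the $v_\xi$ span the tangent space. Then $z$ is good.
\end{proposition}

\begin{proof}
\emph{Step 1: removing torsion.} Suppose an ideal of $\tilde B$ contains a power of $f$ and is stable under all $v_\xi$. Then it is the unit ideal at $z$, since otherwise we could differentiate an element of lowest order of vanishing.

Apply this to the conductor of $\bar B\subset\tilde B$. After localizing $A$ at an element that does not vanish at $z$, we have $\bar B=\tilde B$. Next apply it to the image in $\tilde B$ of the annihilator of the $f$-power torsion of $\HH^*(A)$. After localizing again, this torsion is zero. So $B=\tilde B$, and $\HH^*(A)\subset\HH^*(A_f)$ lies in degrees $0,\dots,n$. In particular $A$ is a dg algebra over $B$.

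Localizing further, we may assume that $B$ has \'etale coordinates $y_1,\dots,y_n$ whose only common zero is $z$, and that there are classes $\xi_a$ with $v_{\xi_a}=\partial/\partial y_a$. Note that $A$ is perfect over $B$, by Proposition \ref{prop:finite}.

\emph{Step 2: smoothness over the coordinates.} Put $T=\CC[y_1,\dots,y_n]$ and $A^e_T=A\otimes_TA^{op}$. Let $j^*$ and $j_*$ be extension and restriction along $A^e\to A^e_T$. For $I\subset\{1,\dots,n\}$, the product $\xi_I\in\HH^{|I|}(A)$ gives by adjunction a morphism $j^*j_*A\to A[|I|]$. We claim that
\begin{equation}\label{eq:split}
j^*j_*A\longrightarrow\bigoplus_IA[|I|]
\end{equation}
is an isomorphism.

This can be checked after applying $j_*$. The source then becomes the Koszul complex of the elements $y_a\otimes1-1\otimes y_a$, which act on $A$ by zero. So it is $\bigoplus_JA[|J|]$, and \eqref{eq:split} becomes a matrix with entries in $\HH^{|I|-|J|}(A)$. The entries with $|I|<|J|$ vanish. Those with $|I|=|J|$ lie in $B\subset B_f$. They can be computed \'etale locally on $\Spec B_f$, where $A$ is Morita equivalent to the structure sheaf. There they are the pairings of $\partial/\partial y_I$ with $dy_J$, namely $\pm\delta_{IJ}$. So the matrix is triangular and invertible.

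Since $j^*j_*A$ is perfect, \eqref{eq:split} shows that $A$ is perfect over $A^e_T$. It also gives, for every $A^e_T$-module $F$,
$$\Ext^*_{A^e}(A,j_*F)\cong\bigoplus_I\Ext^{*-|I|}_{A^e_T}(A,F).$$
If $j_*F\cong A$, the left side lies in degrees $0,\dots,n$. Hence $\Ext^*_{A^e_T}(A,F)$ lies in degree zero and equals $\Hom_{A^e}(A,j_*F)\cong B$.

Taking $F=A$ shows that the Hochschild cohomology of $A$ over $T$ is $B$. Now take $F=\RHom_{A^e_T}(A,A^e_T)$. The Koszul resolution gives $j_*F\cong A^![n]\cong A$, and we have just seen that this isomorphism lifts to $A^e_T$.

\emph{Step 3: the fibre.} Let $A_0=A\otimes_T\CC=A\otimes_B\CC(z)$. By Step 2 and base change, $A_0$ is smooth, proper and $0$-Calabi--Yau, with $\HH^*(A_0)=\CC$. So $\Perf(A_0^e)$ has trivial Serre functor, and it contains $A_0$ as an exceptional object. This object therefore generates a direct summand. But $\Perf(A_0^e)$ is indecomposable, as $\HH^0(A_0^e)=\CC$ by the K\"unneth formula. So $A_0$ generates $\Perf(A_0^e)$.

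It follows that $\RHom(-,A_0)$ is fully faithful, so $A_0^e\to\REnd_\CC(A_0)$ is a quasi-isomorphism. By Nakayama's lemma, $A$ is Azumaya near $z$.
\end{proof}

\begin{lemma}\label{lem:glue}
The union $Z'$ of the good points and the sections $p_i$ is open in $Z$. After shifting the $P_i$, there is a twisted family $\cE$ of objects of $\cK$ over $Z'$ with the following properties. Its completion along $p_i$ is $\hP_i$. Its fibre at a good point $z$ is the skyscraper sheaf at $z$, regarded as an object of $\cD(A_g)\subset\cD(D)$.
\end{lemma}

\begin{proof}
Near a good point, $A_g$ is \'etale locally $\REnd(e)$. The complex $e$ is a family of objects of $\cK$ whose fibres are the skyscrapers. It is unique up to a line bundle and a shift, and the shifts can be chosen consistently because $Z^\circ$ is normal. We obtain an open immersion of the good locus into $M$.

On $\Spec B_f$, the action of $\xi$ on a skyscraper is, up to sign, the Kodaira--Spencer class of $v_\xi$. So the isomorphism $\HH^1(A)\otimes_BK\cong\Theta\otimes K$ says that the $v_\xi$ span the tangent bundle along the image of $\Spec K\to Z^\circ$. By Proposition \ref{prop:good} this image consists of good points. Hence the closure of the remaining points misses the $p_i$, and $Z'$ is open.

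The family $\hP\otimes K$ lies in $\cP^\perp$, and $B$ acts on it through $B\to K$. Its fibres are therefore simple complexes of finite length supported at the corresponding good points. Such a complex is a shifted skyscraper. After shifting the $P_i$, the maps to $M$ from $\Spec\hR$ and from the good locus agree on $\Spec K$. They glue to a morphism $Z'\to M$ by formal gluing \cite[Theorem 1.4]{Bh}. Let $\cE$ be the pullback of the twisted universal object.
\end{proof}

\section{Curves and surfaces}

We now produce the vector fields required by Proposition \ref{prop:good}.

\subsection{Curves}

In this subsection $R=\CC$, and we write $C$ for $Z$.

\begin{lemma}
Condition $(*)$ holds.
\end{lemma}

\begin{proof}
The ring $F=B\otimes_{\CC[x]}\CC(x)$ embeds in $K$, so it is a product of function fields of curves. By Proposition \ref{prop:finite}, $H^*(A)\otimes_BF$ becomes the endomorphism algebra of a graded vector space over each factor of $K$. So it is central simple over each factor of $F$. By Tsen's theorem it is a matrix algebra. Its grading comes from a grading of the underlying vector space, because cocharacters of $PGL$ lift to $GL$.

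For suitable $f$, therefore, $B_f$ is smooth and $H^*(A_f)$ is the endomorphism algebra of a faithful graded projective $B_f$-module. After shrinking, it has an idempotent of rank one and degree zero. This cuts out a generator of $\Perf(A_f)$ with endomorphism algebra $B_f$.
\end{proof}

By Tsen's theorem the family of Lemma \ref{lem:glue} is untwisted. Extend it to a bounded complex of coherent sheaves on $C\times\cY$ and project to $\cK$. We still call the result $\cE$. Its fibres over $C\setminus Z'$ are not controlled.

Write $\tr:\Hom(F,SF)\to\CC$ for the Serre trace. Composing the Kodaira--Spencer class of $\cE$ with $\eta$ and taking the trace defines a regular one-form $\bar\eta$ on all of $C$. Similarly, a morphism $h:\id\to S$ defines a regular function $\bar h(c)=\tr(h_{\cE_c})$, which is locally constant since $C$ is projective.

\begin{lemma}\label{lem:residue}
For each $i$ there is an $h:\id\to S$ with $\bar h(p_i)\neq0$.
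\end{lemma}

\begin{proof}
Put $P=P_i$ and $\Pi=\RHom(P,-)\otimes P$. Let $T$ be the cone of $\Pi\to\id$, so that there is a triangle
$$S[-1]\to TS[-1]\to\Pi S\to S.$$
Suppose the lemma fails. Then $\Hom(\id,S)\to\Hom(\Pi,S)=\Hom(P,SP)$ is zero. The category of kernels has Serre functor $\Psi\mapsto S\Psi S$, so the dual map $\Hom(\id,\Pi S)\to\Hom(\id,S)$ is zero too. Hence the coevaluation $\id\to\RHom(-,P)^\vee\otimes P=\Pi S$ lifts to some $\eta':\id\to TS[-1]$.

On $\cP^\perp$ the map $\id\to T$ is an isomorphism. So $\eta'$ defines a rational one-form $\bar\eta'$ by the same rule as $\eta$. After applying $L$ we have $\eta'=b\eta$ for some $b\in B$, so $\bar\eta'=b\bar\eta$ is regular on $Z^\circ$. It is regular at $p_j$ for $j\ne i$, since $\Pi S\hP_j=0$.

We show that it has a simple pole at $p_i$. Taking morphisms over $\CC[[t_i]]$, put
$$J=\Hom(\hP_i,S\hP_i[-1]),\qquad J'=\Hom(\hP_i,TS\hP_i[-1]).$$
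By Serre duality and universality of $\hP_i$, our rule identifies $J$ with $\CC[[t_i]]\,dt_i$. The module $J'$ is torsion free, because $TSP[-1]\cong P$ and $\Ext^{<0}(P,P)=0$. Since $\gamma^*P\cong\CC$, Serre duality gives
$$\Ext^*(\hP_i,\Pi S\hP_i)\cong\Ext^*_{\CC[[t_i]]}(\CC,\CC),$$
and the coevaluation corresponds to the identity. So there is an exact sequence $0\to J\to J'\to\CC\to0$ in which $\eta'$ maps to $1$.

Thus $\bar\eta'$ has exactly one pole, and that pole is simple. This contradicts the residue theorem.
\end{proof}

\begin{theorem}\label{thm:curve}
A marked category over $\CC$ splits as $\cK\simeq D^b(C)\oplus\cK'$. Each $P_i$ is a shift of $\cO_{p_i}$, and $\eta$ is an isomorphism on $\cK'$.
\end{theorem}

\begin{proof}
Every component of $C$ contains a pole of $x$, that is, one of the $p_i$. By Lemma \ref{lem:residue}, a general $h$ has $\bar h$ nowhere zero. Since $L\eta$ is invertible, there is a class $\xi\in\HH^1(A)$ with $Lh=L\eta\circ\xi$. Evaluating on the skyscrapers of $\Spec B_f$ and taking traces gives
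$$\bar\eta(v_\xi)=\pm\bar h.$$
Both $\bar\eta$ and $v_\xi$ are regular on $Z^\circ$, so $v_\xi$ has no zeros there. By Proposition \ref{prop:good} every point is good, and $Z'=C$.

All fibres $\cE_c$ now have self-extensions $\CC\oplus\CC[-1]$. For distinct points of $Z^\circ$ they are orthogonal, because $B$ acts on them by different characters. They are orthogonal to the $P_i$ because they lie in $\cP^\perp$ and $S\cP=\cP$.

If $F\in\cK\cap\cP^\perp$, the cone of $\eta_F$ lies in both $\cP$ and $\cP^\perp$, so it is zero. Hence $S\cE_c\cong\cE_c[1]$ for all $c$. The criterion of Section \ref{sec:moduli} gives the splitting, and $\cK'\subset\cP^\perp$.
\end{proof}

\subsection{Surfaces}

\begin{proposition}\label{prop:surface}
Let $U$ be a curve and assume that $(*)$ holds with $f\in R$. Then $Z$ has Du Val singularities, $K_Z=\sum a_ip_i$ for some $a_i\geq0$, and every smooth point of $Z^\circ$ is good.
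\end{proposition}

\begin{proof}
Let $\pi:\tilde Z\to Z$ be the minimal resolution. Choose a projective, generically finite surjection $W\to\tilde Z$ from a smooth surface, such that the Brauer class of $\cE$ dies at the generic points of $W$. It then dies on the whole preimage of $Z'$. The superscript $\circ$ will denote the preimage of $Z^\circ$.

Pull $\cE$ back, extend it to a bounded complex of coherent sheaves on $W\times\cY$ supported on $W\times_U\cY$, and project to $\cK$. This gives a functor $\Phi:D^b(W)\to\cK$ with a left adjoint $\Phi^*$. Objects supported over $p_i$ are sent into $\cP$, so $\Phi$ induces a functor $\Perf(W^\circ)\to\Perf(A)$.

Let $V\subset\Spec B_f$ be a dense affine open set over which $W$ is finite \'etale. The kernel was only altered over $\{f=0\}\subset U$. So after restriction to $V$, the functors $\Phi$ and $\Phi^*$ are the twisted pushforward and pullback. On Hochschild homology they induce the trace and the pullback of forms.

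Let $\sigma\in\Omega^2(V)$ be the image of $\eta\in\HH_2(\cK)$. The class $\Phi^*\eta\in\HH_2(W)=H^0(W,\omega_W)$ extends the pullback of $\sigma$. So $\sigma$ is regular on $\tilde Z$.

Conversely, let $\beta$ be a regular $j$-form on $\tilde Z^\circ$. Its pullback is a class in $\HH_j(W^\circ)$. Applying $\Phi$ and dividing by the degree, one component at a time, shows that $\beta$ lies in the image of
$$\HH^{2-j}(A)\cong\HH_j(A)\longrightarrow\Omega^j(V).$$
This map is contraction with $\sigma$.

For $j=2$ we get $H^0(\tilde Z^\circ,\omega)\subset\bar B\sigma$. As $\sigma$ is regular, it follows that $\pi_*\omega_{\tilde Z^\circ}$ is freely generated by $\sigma$. Being reflexive, this sheaf equals $\omega_{Z^\circ}$. So $Z^\circ$ has rational Gorenstein singularities, and the divisor of $\sigma$ is an effective sum of the $p_i$.

For $j=1$ and $\beta=db$, we find that the Hamiltonian vector field of every $b\in\tilde B$ is some $v_\xi$. These span the tangent space at each smooth point, so Proposition \ref{prop:good} applies.
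\end{proof}

\section{Homological Projective Duality}

Assume (H1)--(H3) until Section \ref{sec:examples}.

\subsection{The marking}\label{sec:marking}

Let $U=\Spec R$ be as in Section \ref{sec:resid}, and small enough that $\cY=\cY_U$ is cut out by a section of $\cO(1)\boxtimes\cO_U$. Let $\kappa:\cY\to X\times U$ be the inclusion. We use the same names for objects and categories on $X$ and for their base changes to $U$. Define
$$\cN=\langle\kappa^*\cA,\dots,\kappa^*\cA(m-2)\rangle^\perp\subset D^b(\cY),\qquad Q_{i,j}=\kappa^*E_{i,j}.$$
The Koszul resolution shows that $Q_{i,j}\in\cN$. For $E,E'\in\cR$, it shows that $\RHom(\kappa^*E,\kappa^*E')$ is the cone of a map
$$\RHom(\tau E,E')=\RHom(E(1),E')\to\RHom(E,E').$$
So the only nonzero groups between the $Q_{i,j}$ are
\begin{equation}\label{eq:tube}
\Hom(Q_{i,j},Q_{i,j})=R,\qquad\Ext^1(Q_{i,j},Q_{i,j+1})=R.
\end{equation}

Let $\rho=\LL_{\kappa^*\cA}(-\otimes\cO(1))$. As $\omega_{\cY/U}\cong\cO(1-m)$, the proof of \cite[Theorem 2.8]{KS} shows that $\rho$ is an autoequivalence of $\cN$ with $S_\cN^{-1}\cong\rho^{m-1}[1-2m]$. We have $\rho Q_{i,j}\cong\kappa^*\tau E_{i,j}\cong Q_{i,j+1}[2]$, and therefore $S_\cN Q_{i,j}\cong Q_{i,j+1}[1]$.

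\begin{lemma}\label{lem:rotation}
There is a morphism $\rho\to\id[2]$ whose cone takes values in $\kappa^*\cR$. If $U$ is a point, the signed multiplicity of $Q_{i,j}$ in the cone at $F$ is $\chi(F,Q_{i,j})$.
\end{lemma}

\begin{proof}
For $F\in\cN$, apply $\LL_{\kappa^*\cA}$ to the functorial triangle $\kappa^*\kappa_*F(1)\to F(1)\to F[2]$. The object $\kappa_*F(1)$ is right orthogonal to $\cA(1),\dots,\cA(m-1)$, so it lies in $\langle\cR,\cA\rangle$. If $F_\cR$ is its component in $\cR$, we get a triangle $\kappa^*F_\cR\to\rho F\to F[2]$. Finally $\chi(F_\cR,E_{i,j})=\chi(\kappa_*F(1),E_{i,j})=-\chi(F,Q_{i,j})$ by Grothendieck duality.
\end{proof}

Composing $m-1$ of these morphisms and applying $S_\cN$ gives $\eta_\cN:\id\to S_\cN[-1]$. Its cone takes values in the category generated by the $Q_{i,j}$.

\begin{proposition}\label{prop:marking}
The category $\cK_U$ has a marking.
\end{proposition}

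\begin{proof}
Up to shift, $E_{i,1}(t-1)$ and $E_{i,t}$ differ by an object of $\langle\cA,\dots,\cA(t-2)\rangle$. So $\cK_U$ is the right orthogonal in $\cN$ to the $Q_{i,j}$ with $j\neq0$ in $\ZZ/o_i$. Define
$$P_i=\LL_{Q_{i,1}}\cdots\LL_{Q_{i,o_i-1}}Q_{i,0}\in\cK_U.$$
By \eqref{eq:tube} each mutation is an extension. Thus $P_i$ has a filtration in which every $Q_{i,j}$ occurs once, with $Q_{i,0}$ as subobject and $Q_{i,1}$ as quotient. The $P_i$ are orthogonal, and $\Ext^*(P_i,P_i)=\Ext^*(Q_{i,0},P_i)=R\oplus R[-1]$.

Let $q:\cN\to\cK_U$ be right adjoint to the inclusion, so that $S=qS_\cN$. By Serre duality $q$ kills $S_\cN Q_{i,j}$ for $j\ne0$. In other words $qQ_{i,j}=0$ for $j\neq1$. Applying $q$ to the filtrations of $P_i$ and $S_\cN P_i[-1]$ gives
$$P_i\cong qQ_{i,1}\cong SP_i[-1].$$
It also follows that the cone of $\eta=q\eta_\cN$ takes values in $\cP$.
\end{proof}

\subsection{A single hyperplane section}

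\begin{theorem}\label{thm:fibre}
For a smooth hyperplane section $Y$, the Kuznetsov component is $D^b(C)$, where $C$ is connected and $K_C=\sum(m/o_i-1)p_i$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:marking} and Theorem \ref{thm:curve}, the Kuznetsov component is $D^b(C)\oplus\cK'$. The class $\eta\in\HH_1$ is nonzero on each component of $C$, and on $\cK'$ if $\cK'\neq0$. So each of these summands contributes to the odd cohomology of $Y$. By (H3), this is the vanishing cohomology $H^{2m-1}(Y,\mathbb Q)$.

A semiorthogonal decomposition of $D^b(Y)$ extends over an \'etale neighbourhood in $|\cO(1)|$, by \cite{BOR}. So each contribution is invariant under a subgroup of finite index in the monodromy group. That group is Zariski dense in the symplectic group \cite[4.4.1]{De}. Hence there is only one summand, which means that $C$ is connected and $\cK'=0$.

Let $F$ correspond to $\cO_C$. Then $\eta_F$ is a map $\cO_C\to\omega_C$ with cone supported at the $p_i$, and we compute the lengths. Write $[P_i]=\epsilon_i[\cO_{p_i}]$ with $\epsilon_i=\pm1$. Then
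$$\chi(\rho^kF,Q_{i,j})=\chi(F,qQ_{i,j-k})=\epsilon_i\delta_{j,k+1}.$$
By Lemma \ref{lem:rotation}, the cone of $\rho^{k+1}F\to\rho^kF[2]$ has class $\sum_i\epsilon_i[Q_{i,k+1}]$. The functor $qS_\cN[-1]$ sends the $i$th term to $[\cO_{p_i}]$ if $o_i$ divides $k+1$, and to zero otherwise. Summing over $0\le k\le m-2$ gives length $m/o_i-1$ at $p_i$.
\end{proof}

\subsection{Families and pencils}

\begin{theorem}\label{thm:family}
Let $U\subset|\cO(1)|$ be a smooth subvariety parametrizing smooth hyperplane sections. Then there is a smooth projective family of curves $Z\to U$, a Brauer class $\alpha$, and a $U$-linear equivalence $\cK_U\simeq D^b(Z,\alpha)$.
\end{theorem}

\begin{proof}
The objects $P_1$ define a section of $M\to U$. By Theorem \ref{thm:fibre}, the connected component of the fibre $M_u$ through this section is the curve $C_u$, and $M\to U$ is smooth along it. The union $Z$ of these components is therefore open in $M$, see \cite{Ro}.

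To see that $Z$ is separated, take two families over a discrete valuation ring that are generically isomorphic. A suitable multiple of the isomorphism extends to a map that is nonzero on the special fibre. A nonzero map between skyscrapers is an isomorphism, so the families are isomorphic.

Now take a normal compactification of $Z$ over $U$. Its fibres are connected by Zariski's theorem, and $C_u$ is open and closed in the fibre over $u$. So $Z$ is proper over $U$. It is projective because the section is relatively ample. The twisted universal object gives a $U$-linear functor $D^b(Z,\alpha)\to\cK_U$. It is an equivalence on each fibre, and hence an equivalence.
\end{proof}

\begin{theorem}\label{thm:pencil}
Let $\ell$ be a Lefschetz pencil. Then $\cK_\ell\simeq D^b(Z_\ell,\alpha)$ over $\ell$, where $Z_\ell$ is a smooth projective surface. Its fibres over the nodal hyperplane sections are irreducible curves with one node.
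\end{theorem}

\begin{proof}
Let $Y_0$ be a nodal member, let $U$ be a small affine neighbourhood of it in $\ell$, and let $f$ be a local parameter. By Theorem \ref{thm:family}, $\Perf(A_f)$ is the twisted derived category of the family of curves over $U\setminus0$ with the sections $p_i$ removed. So $(*)$ holds. Proposition \ref{prop:surface} gives a surface $Z\to U$ extending this family. Its minimal resolution $\tilde Z$ has canonical divisor $\sum a_ip_i$ with $a_i\ge0$, so it is relatively minimal.

\emph{The special fibre.} For a nearby smooth member $Y$, condition (H3) and Theorem \ref{thm:family} give isomorphisms
$$H^1(C,\ZZ)\cong K^1_{top}(C)\cong K^1_{top}(Y)\cong H^{2m-1}(Y,\ZZ).$$
They commute with monodromy. Indeed, locally on $U\setminus 0$ the kernel is untwisted and unique up to a line bundle, and line bundles act trivially on $K^1_{top}(C)$.

The lattice $H^{2m-1}(Y,\ZZ)$ is nonzero and unimodular. It is generated by the vanishing cycles of the pencil, which are conjugate up to sign. So each vanishing cycle is primitive. By the Picard--Lefschetz formula, the local monodromy is $1+N$, where $N^2=0$, $N$ has rank one, and $N$ is not divisible by any integer greater than one.

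Since the monodromy is unipotent, the fibre $\tilde Z_0$ is semistable. This follows from \cite[Theorem 2.4]{DM} and Grothendieck's monodromy criterion, or from Kodaira's classification in genus one. The Picard--Lefschetz formula for curves and the properties of $N$ show that $\tilde Z_0$ has exactly one nonseparating node. The form $\sigma$ of Proposition \ref{prop:surface} restricts to a section of $\omega_{\tilde Z_0}$ with nonzero residue at every node. By the residue theorem no node is separating. So $\tilde Z_0$ is irreducible with one node, and $Z=\tilde Z$ is smooth.

\emph{The equivalence.} Every point of $Z^\circ$ is now good, so Lemma \ref{lem:glue} extends the twisted family over all of $Z$. Doing this at each nodal member gives $Z_\ell$ and a twisted family $\cE$ over it. On $\cY_\ell$, each $\cE_z$ has self-extensions of dimensions $(1,2,1)$. Orthogonality and invariance under the Serre functor follow as in Theorem \ref{thm:curve}. So
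$$\cK_\ell\simeq D^b(Z_\ell,\alpha)\oplus\cK'.$$

The category $\cK'$ is supported on the nodal members. Let $\cK'_0$ be its summand supported on $Y_0$. It lies in $\cP^\perp$, so $\eta$ makes it $2$-Calabi--Yau. If it were nonzero, its projector would act nontrivially on $\HH_2(\cY_\ell)=\bigoplus_pH^{p+2,p}(\cY_\ell)$.

The kernel of this projector is supported on $Y_0\times Y_0$, so its action factors through restriction to $H^{even}(Y_0)$. The vanishing cycle is nonzero, so $H^{even}(Y_0)$ injects into $H^{even}(Y)$. By (H3) and the Lefschetz hyperplane theorem, the latter has only classes of type $(p,p)$. So the action is zero, and $\cK'=0$.
\end{proof}

\subsection{Examples}\label{sec:examples}

The five varieties of Corollary \ref{cor:examples} satisfy (H1). They have torus actions with finitely many fixed points, so they satisfy (H3). Condition (H2) and the orbits of $\tau$ are known in four cases.
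\begin{itemize}
\item For $Gr(3,9)$, $\cA$ has $9$ exceptional generators and $\cR$ has one orbit, of length $3$ \cite{KS}.
\item For $IGr(3,8)$, $\cA$ has $5$ generators and $\cR$ has one orbit, of length $2$ \cite[Theorem 8.6]{Gu1}.
\item For $LGr(4,8)$, $\cA$ has $3$ generators and $\cR$ has one \cite[Theorems 3.1 and 3.3]{PS}.
\item For the Cayley Grassmannian, $\cA$ has $3$ generators and $\cR$ has orbits of lengths $1$ and $2$ \cite[Theorem B.16]{Gu2}.
\end{itemize}
For $Gr(4,8)$, condition (H2) is a case of conjectures of Fonarev \cite{Fo} and Kuznetsov--Smirnov \cite{KS}. We check it directly.

Write $\lambda(t)$ for $\Sigma^\lambda\mathcal U^*\otimes\cO(t)$, where $\mathcal U$ is the tautological bundle, and put
$$\cA=\langle\emptyset,\,1,\,11,\,111,\,2,\,21,\,211,\,221\rangle.$$
We use three results of \cite{Fo}.
\begin{enumerate}
\item The bundles $\lambda(t)$ with $\lambda\subset321$ and $0\le t\le7$ generate $D^b(Gr(4,8))$.
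\item The generators of $\cA(t)$ for $0\le t\le7$, the bundles $22(t)$ for $0\le t\le3$, and $321(t)$ for $t=0,1$ form an exceptional collection. The order is by $t$ and then lexicographic.
\item Let $\lambda$ have at most three rows and $\lambda_1\le4$, and put $w=\{\lambda_1+3,\lambda_2+2,\lambda_3+1\}$. For each $j\in\{0,\dots,8\}\setminus w$, arrange $w\cup\{j\}$ in decreasing order and subtract $(3,2,1,0)$. There is an exact \emph{staircase complex} whose terms are multiples of the six corresponding bundles. Its two ends have multiplicity one.
\end{enumerate}
The next table lists the terms that follow $\lambda$ in its staircase complex. The column $c$ is explained in the proof below.
{\small
$$\begin{array}{l|l|c}
\lambda&\text{remaining terms, in order}&c\\\hline
111&\emptyset(1),\ \emptyset(2),\ 1(2),\ 2(2),\ 3(2)&\\
211&1(1),\ \emptyset(2),\ 11(2),\ 21(2),\ 31(2)&\\
221&11(1),\ \emptyset(2),\ 111(2),\ 211(2),\ 311(2)&\\
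321&21(1),\ 1(2),\ 111(2),\ 221(2),\ 321(2)&\\
22&11(1),\ 111(1),\ 222(1),\ 322(1),\ 422(1)&\\
422&311(1),\ 2(2),\ 1(3),\ 11(3),\ 22(3)&\\\hline
222&111(1),\ \emptyset(2),\ \emptyset(3),\ 1(3),\ 2(3)&3\\
322&211(1),\ 1(2),\ \emptyset(3),\ 11(3),\ 21(3)&3\\
332&221(1),\ 11(2),\ \emptyset(3),\ 111(3),\ 211(3)&3\\
432&321(1),\ 21(2),\ 1(3),\ 111(3),\ 221(3)&3\\
333&222(1),\ 111(2),\ \emptyset(3),\ \emptyset(4),\ 1(4)&4\\
433&322(1),\ 211(2),\ 1(3),\ \emptyset(4),\ 11(4)&4\\
443&332(1),\ 221(2),\ 11(3),\ \emptyset(4),\ 111(4)&4\\
32&21(1),\ 211(1),\ 222(1),\ 332(1),\ 432(1)&4\\
33&22(1),\ 221(1),\ 222(1),\ 333(1),\ 433(1)&5\\
43&32(1),\ 321(1),\ 322(1),\ 333(1),\ 443(1)&5\\
331&22(1),\ 11(2),\ 111(2),\ 222(2),\ 322(2)&5\\
431&32(1),\ 21(2),\ 211(2),\ 222(2),\ 332(2)&5\\
3&2(1),\ 21(1),\ 22(1),\ 33(1),\ 43(1)&6\\
31&2(1),\ 211(1),\ 221(1),\ 331(1),\ 431(1)&6\\
311&2(1),\ 1(2),\ 11(2),\ 22(2),\ 32(2)&6
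\end{array}$$}

\begin{proposition}
$Gr(4,8)$ satisfies (H2), with orbits of lengths $2$ and $4$.
\end{proposition}

\begin{proof}
Row $321$ shows that $321(2)$ and $321$ agree up to shift modulo $\langle\cA(1),\cA(2)\rangle$. Rows $22$ and $422$ relate $22$ to $22(4)$. The intermediate terms not in a twist of $\cA$ are $222(1)$, $322(1)$ and $311(2)$. These lie in $\langle\cA,\dots,\cA(4)\rangle$ by rows $222$, $322$ and $221$. So $22(4)$ and $22$ agree up to shift modulo $\langle\cA,\dots,\cA(4)\rangle$.

Let $\mathcal G$ be generated by $\cA$, $22$ and $321$, and let $\mathcal T$ be generated by the collection in (2). By the two relations above, $\mathcal G(t)\subset\mathcal T$ for $0\le t\le7$. Reading down the lower part of the table, each $\lambda$ lies in the category generated by $\mathcal G(1),\dots,\mathcal G(c)$. So $\mathcal T$ contains $3(t)$, $31(t)$ and $311(t)$ for $t=0,1$, and $32(t)$ for $0\le t\le3$.

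The first three rows give $3(t)$, $31(t)$ and $311(t)$ for $2\le t\le7$. The last row then gives $32(t)$ for $4\le t\le7$. We have now found all the bundles in (1), so the collection is full.

Consequently $\cR$ has a full exceptional collection consisting of the projections of $22(t)$ for $0\le t\le3$ and of $321(t)$ for $t=0,1$. These projections are $\tau^tE$ and $\tau^tE'$, where $E$ and $E'$ are the projections of $22$ and $321$. The two relations say that $\tau^4E$ and $\tau^2E'$ are shifts of $E$ and $E'$. So $S_\cR=\tau^{-8}[16]$ fixes each of the six objects up to shift. By Serre duality they are completely orthogonal.
\end{proof}

Corollary \ref{cor:examples} now follows from Theorem \ref{thm:main} and \eqref{eq:hpd}, by counting the generators of the $\cA_t$. For $Gr(4,8)$ the curve has genus three and canonical divisor $3p_1+p_2$ with $p_1\neq p_2$. A hyperelliptic curve has no such canonical divisor, so $C$ is a smooth plane quartic and $p_1$ is a flex.

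\begin{thebibliography}{BFM}\small
\bibitem[BOR]{BOR} P. Belmans, S. Okawa, A. Ricolfi, \emph{Moduli spaces of semiorthogonal decompositions in families}, arXiv:2002.03303.
\bibitem[BFM]{BFM} M. Bernardara, E. Fatighenti, L. Manivel, \emph{Nested varieties of K3 type}, arXiv:1912.03144.
\bibitem[Bh]{Bh} B. Bhatt, \emph{Algebraization and Tannaka duality}, Camb. J. Math. 4 (2016).
\bibitem[BO]{BO} A. Bondal, D. Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, alg-geom/9506012.
\bibitem[Ca]{Ca} A. C\u ald\u araru, \emph{Derived categories of twisted sheaves on Calabi--Yau manifolds}, thesis, Cornell, 2000.
\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).
\bibitem[DM]{DM} P. Deligne, D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969).
\bibitem[Do]{Do} B. Doyle, \emph{Homological projective duality for the Pl\"ucker embedding of the Grassmannian}, arXiv:2110.10589.
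\bibitem[DG]{DG} W. Dwyer, J. Greenlees, \emph{Complete modules and torsion modules}, Amer. J. Math. 124 (2002).
\bibitem[Ef]{Ef} A. Efimov, \emph{Formal completion of a category along a subcategory}, arXiv:1006.4721.
\bibitem[Fo]{Fo} A. Fonarev, \emph{Minimal Lefschetz decompositions of the derived categories for Grassmannians}, Izv. Math. 77 (2013).
\bibitem[Gu1]{Gu1} L. Guseva, \emph{On the derived category of $IGr(3,8)$}, arXiv:1810.07777.
\bibitem[Gu2]{Gu2} L. Guseva, \emph{On the derived category of the Cayley Grassmannian}, arXiv:2206.14525.
\bibitem[Ke]{Ke} B. Keller, \emph{Derived invariance of higher structures on the Hochschild complex}, preprint, 2003.
\bibitem[Ku1]{Ku1} A. Kuznetsov, \emph{Homological projective duality}, Publ. Math. IH\'ES 105 (2007).
\bibitem[Ku2]{Ku2} A. Kuznetsov, \emph{Hyperplane sections and derived categories}, Izv. Math. 70 (2006).
\bibitem[Ku3]{Ku3} A. Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories}, arXiv:1509.07657.
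\bibitem[KP]{KP} A. Kuznetsov, A. Perry, \emph{Serre functors and dimensions of residual categories}, arXiv:2109.02026.
\bibitem[KS]{KS} A. Kuznetsov, M. Smirnov, \emph{On residual categories for Grassmannians}, arXiv:1802.08097.
\bibitem[Li]{Li} M. Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. 15 (2006).
\bibitem[Lu]{Lu} J. Lurie, \emph{Higher Algebra}, 2017.
\bibitem[Mu]{Mu} D. Mumford, \emph{An algebro-geometric construction of commuting operators and of solutions to the Toda lattice equation, Korteweg de Vries equation and related non-linear equations}, Proc. Int. Symp. Algebraic Geometry, Kyoto, 1977.
\bibitem[Pe]{Pe} A. Perry, \emph{Noncommutative homological projective duality}, Adv. Math. 350 (2019).
\bibitem[PS]{PS} A. Polishchuk, A. Samokhin, \emph{Full exceptional collections on the Lagrangian Grassmannians $LG(4,8)$ and $LG(5,10)$}, arXiv:0910.2356.
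\bibitem[Ro]{Ro} M. Romagny, \emph{Composantes connexes et irr\'eductibles en familles}, Manuscripta Math. 136 (2011).
\bibitem[Se]{Se} A. Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. 16 (1966).
\bibitem[Th]{Th} J. Thorne, \emph{Vinberg's representations and arithmetic invariant theory}, Algebra Number Theory 7 (2013).
\bibitem[To]{To} B. To\"en, \emph{Derived Azumaya algebras and generators for twisted derived categories}, Invent. Math. 189 (2012).
\end{thebibliography}
\end{document}
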